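\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[parfill]{parskip}
\hypersetup{hidelinks}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title{Bernstein--Sato Roots from Transversal and Moving Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
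We study when $-\frac nd$ is a root of the Bernstein--Sato polynomial of a form of degree $d$ in $n$ variables. We show that it is a root whenever the projective hypersurface has one smooth nonlinear component transversal to the others, which may have arbitrary singularities and multiplicities. It is also a root for the general member of any linear system in which some member has a node outside the base locus. The second result has a local version: each Rees valuation of an ideal of order at least two that is centered at the origin and not dual defective gives a root for the general element of the ideal. No nonresonance condition and no positivity of the log canonical class is required.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Fix $n\geq 2$. Write $R=\CC[x_1,\dots,x_n]$, and let $D$ be its ring of differential operators.

\begin{defn}
The Bernstein--Sato polynomial $b_f(s)$ of a nonconstant $f\in R$ is the monic generator of the ideal of all $b(s)\in\CC[s]$ with
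\[
b(s)f^s\in D[s]f^{s+1}.
\]
Allowing operators with coefficients in the ring $\cO$ of convergent power series gives the local polynomial $b_{f,0}(s)$, which divides $b_f(s)$.
\end{defn}

Let $E$ be a prime divisor over $\CC^n$ with log discrepancy $\nu$ and with $N=\ord_Ef>0$. The numbers $-\frac{\nu}{N}$ are the candidate poles of the $p$-adic, motivic and topological zeta functions of $f$. The monodromy conjecture of Igusa and Denef--Loeser \cite{DL} predicts that the actual poles are roots of $b_f(s)$. So one wants to know which divisors give roots. The first case is that of a form of degree $d$ and the blow-up of the origin, where the candidate is $-\frac nd$.

For indecomposable hyperplane arrangements, Budur, Musta\c{t}\u{a} and Teitler \cite{BMT} conjectured that $-\frac nd$ is always a root. This was shown for tame arrangements by Walther \cite{Wal17}, for generic multiplicities by Shi and Zuo \cite{SZ}, and under an explicit nonresonance condition by Xie and Yu \cite{XY}. It has now been settled by Davis and Yang \cite{DY}; see also Wu \cite{Wu}. For forms whose projective hypersurface has isolated weighted homogeneous singularities, see \cite{BV,Sai26}.

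For arbitrary polynomials, Esterov \cite{Est} treated the poles of order at least $n-1$. The most general source of roots known to us is the following theorem of Budur, Shi and Zuo.

\begin{thm}[\cite{BSZ}]\label{thm: BSZ}
If $E$ is a boundary divisor of the log canonical modification of $(\CC^n,\{f=0\}_{\mathrm{red}})$, then $\frac\nu N\leq1$ and $b_f(-\frac\nu N)=0$.
\end{thm}

This theorem uses the ampleness of a log canonical class. It does not reach a divisor on which that class is negative, nor any candidate below $-1$. In particular it does not give the root $-\frac nd$ when $d<n$. We prove two results that apply in this range as well. The first uses the following condition.

\begin{defn}\label{def: transversal}
Let $g,h\in R$ be nonconstant forms. We call $h$ \emph{transversal} to $g$ if there is a projective log resolution $\rho\colon P\to\PP^{n-1}$ of $\{g=0\}$, isomorphic over $\{g\ne0\}$, such that $\rho^*\{h=0\}$ is smooth and $\rho^*\{h=0\}+(\rho^*\{g=0\})_{\mathrm{red}}$ is a reduced normal crossing divisor.
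\end{defn}

For example, if $g$ is an arrangement, it suffices that $\{h=0\}$ be smooth and transversal to every edge.

\begin{thm}\label{thm: transversal}
Let $g$ be any nonconstant form, and let $h$ be a form of degree $e\geq2$ transversal to $g$. Let $a\geq1$ and $d=\deg g+ae$. Put
\[
f=g\cdot(h^a+h'),
\]
where $h'\in\cO$ is zero or vanishes to order greater than $ae$. Then
\[
b_{f,0}\Big(-\frac{n+k}{d}\Big)=0\qquad\text{for all integers }\ 0\leq k\leq\min\{d-1,\,n(e-2)\}.
\]
In particular, $-\frac nd$ is a root of the Bernstein--Sato polynomial of $gh^a$.
\end{thm}

The second result applies to arbitrary divisors, but only to general members of a family. Let $0\neq g\in R$, and let $0\ne V\subset R$ be a finite-dimensional vector space. Neither is assumed homogeneous. Let $\pi\colon Y\to\CC^n$ be a birational morphism with $Y$ smooth, and let $E\subset Y$ be a smooth prime divisor with
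\[
m=\min_{h\in V}\ord_Eh>0.
\]
Let $u$ be an equation of $E$ near a point $p\in E$. We call $p$ \emph{free} if, near $p$, the function $g\circ\pi$ and the Jacobian of $\pi$ are units times powers of $u$, and $h_1\circ\pi$ is a unit times $u^m$ for some $h_1\in V$. A general point of $E$ is free. Consider the condition
\begin{equation}\label{eqn: node}
\text{for some $h_0\in V$, the divisor of }(u^{-m}h_0\circ\pi)|_E\text{ has a node at a free point } p.\tag{S}
\end{equation}
Here a node is a zero which is also a nondegenerate critical point.

\begin{thm}\label{thm: moving}
Assume \eqref{eqn: node}, and put $x=\pi(p)$. Assume that $g(x)=0$ or $V\subset\fm_x^2$. Let $a\ge1$ and $N=\ord_Eg+am$. Then $-\frac\nu N$ is a root of the Bernstein--Sato polynomial of $gh^a$ for all $h$ in a dense Zariski open subset of $V$.
\end{thm}

Recall that a projective variety is dual defective if its dual variety is not a hypersurface. Such a variety of positive dimension is covered by lines.

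\begin{cor}\label{cor: moving}
\leavevmode
\begin{enumerate}
\item Let $V$ be a linear system of forms of degree $d$. If one member has a node outside the base locus in $\PP^{n-1}$, then $b_f(-\frac nd)=0$ for general $f\in V$.
\item Let $V\subset\fm_0^2$, and let $E$ be a Rees valuation of the ideal $(V)$ centered at $0$. If the image of $E$ in $\PP(V^*)$ is not dual defective, then $b_f(-\frac\nu N)=0$ for general $f\in V$.
\end{enumerate}
\end{cor}

For instance, let $I\neq0$ be a homogeneous ideal containing a nonzero form of degree $c$. Then (1) applies to $V=I_d$ for every $d\geq c+2$. The members of $V$ may be arbitrarily singular along the zero set of $I$, and $d$ may be smaller than $n$.

\begin{rmk}
The hypotheses cannot be omitted. The form $f=x^2(xz+y^2)$ is a conic times a double tangent line. It is also, up to scaling the variables, the general member of $\langle x^3z,x^2y^2\rangle$. It has degree $6$ for the weights $(1,2,3)$, so the monodromy at the origin has order dividing $6$. The same holds at the other points of $\{f=0\}$, where $f$ is equivalent to $x$, $x^2$ or $x^2(x+y^2)$. By the Malgrange--Kashiwara theorem, $-\frac34$ is not a root. The second assumption of Theorem \ref{thm: moving} excludes $g=1$ and $V=\langle x_n,\,x_1^2+\dots+x_{n-1}^2\rangle$. This system satisfies \eqref{eqn: node} for the weights $(1,\dots,1,2)$, but its general member is smooth.
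\end{rmk}

\begin{rmk}
These results fall short of the monodromy conjecture. They say nothing about the multiplicities of roots, and Theorem \ref{thm: moving} does not cover special members of $V$ or divisors on which $f$ does not move.
\end{rmk}

The proof of Theorem \ref{thm: transversal} borrows an idea from \cite{XY} and \cite{DY}: one applies Hodge theory at convenient exponents and then moves to the exponent of interest. What we move is the Cohen--Macaulay property of a graded Hodge module, using a complex of Musta\c{t}\u{a} and Popa \cite{MP}. The proof of Theorem \ref{thm: moving} follows the method of Malgrange \cite{Mal} and Loeser \cite{Loe}, which detects a root by a residue form that is not exact. Budur and van der Veer \cite{BvdV} earlier obtained roots for polynomials with sufficiently positive general factors. In our argument a single node takes the place of positivity, and a discrepancy bound (Lemma \ref{lem: discrepancy}) rules out the one resonance that could occur.

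The paper is organized as follows. In \S\ref{sec: preliminaries} we collect the results that we quote. In \S\ref{sec: family} we construct a family of filtered $D$-modules with constant graded module. Theorem \ref{thm: transversal} is proved in \S\ref{sec: proof 1}, and Theorem \ref{thm: moving} in \S\ref{sec: proof 2}.

\section{Preliminaries}\label{sec: preliminaries}

We use the functional equation in the following form.

\begin{lem}\label{lem: parts}
For every $\varphi\in\cO$ there are $\psi\in\cO[s]$ and differential operators $Q_i$ with coefficients in $\cO[s]$ such that
\[
b_{f,0}(s)\,\varphi f^s=\psi f^{s+1}+\sum_{i=1}^n\partial_i(Q_if^{s+1}).
\]
The same holds with $b_f$ and $R$ in place of $b_{f,0}$ and $\cO$.
\end{lem}

\begin{proof}
If $b_{f,0}(s)f^s=Pf^{s+1}$, write $\varphi P=\psi+\sum\partial_iQ_i$.
\end{proof}

We also need the constructibility of Bernstein--Sato polynomials.

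\begin{lem}[\cite{Ley}]\label{lem: constructible}
Polynomials of bounded degree in $n$ variables have only finitely many Bernstein--Sato polynomials, and each occurs on a constructible set.
\end{lem}

Until the end of \S\ref{sec: proof 1}, $g$ is a nonconstant form and $\rho\colon P\to\PP^{n-1}$ is a resolution as in Definition \ref{def: transversal}. Let $Y$ be the total space of $\rho^*O(-1)$. The natural map $\pi\colon Y\to X=\CC^n$ is a projective, $\CC^*$-equivariant log resolution of $g$, isomorphic over $\{g\neq0\}$. Let $B$ be the reduced preimage of $\{g=0\}$.

Put $dx=dx_1\wedge\dots\wedge dx_n$ and $\Omega=R\,dx$. Top forms are right $D$-modules by the rule $(\varphi\,dx)\partial_i=-(\partial_i\varphi)\,dx$. Define a complex on $Y$ by
\[
C^p=\Omega_Y^{n+p}(\log B)(-B)\otimes_{\pi^{-1}O_X}\pi^{-1}D_X[s],\qquad -n\leq p\leq0,
\]
with differential
\begin{equation}\label{eqn: differential}
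\eta\otimes Q\longmapsto\Big(d\eta+s\frac{dg}{g}\wedge\eta\Big)\otimes Q+\sum_{i=1}^n(dx_i\wedge\eta)\otimes\partial_iQ.
\end{equation}
Let $F_kC^p$ be the part where $Q$ has order at most $k+p$, the variable $s$ having order zero. Over $\{g\ne0\}$ the complex $C$ resolves the sheaf of top forms times $g^s$, through the map $\eta\otimes Q\mapsto(g^s\eta)Q$. For $\sigma\in\CC$, write $C_\sigma=C/(s-\sigma)C$.

\begin{thm}\label{thm: Hodge}
For every sufficiently small rational $\epsilon>0$ the following hold.
\begin{enumerate}
\item $\HH^p(Y,F_kC_{-\epsilon})=0$ for all $k$ and all $p\neq0$.
\item Restriction to $\{g\neq0\}$ identifies $\HH^0(Y,C_{-\epsilon})$ with $\Omega[\frac1g]g^{-\epsilon}$, and each $\HH^0(Y,F_kC_{-\epsilon})$ injects into this module.
\item The associated graded module is finitely generated and Cohen--Macaulay of dimension $n$ over $\gr D=\CC[x,\xi]$.
\item If $(x,\xi)$ lies in its support, then there is a point $y\in\pi^{-1}(x)$ such that $\pi^*\xi$ vanishes on the tangent space at $y$ of the stratum of $(Y,B)$ through $y$.
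\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Theorem 8.1]{MP} for the $\mathbb Q$-divisor $\epsilon\cdot\mathrm{div}(g)$, whose pullback rounds up to $B$. That theorem also identifies the filtration, up to a shift, with the Hodge filtration. With this filtration, $\Omega[\frac1g]g^{-\epsilon}$ is a filtered direct summand of a mixed Hodge module \cite{MP}. So (3) follows from \cite[Lemme 5.1.13]{Sai88}. Part (4) is Kashiwara's bound for the characteristic variety of a proper direct image \cite[Theorem 4.2]{Kas}.

\section{The family of filtered modules}\label{sec: family}

Let $\cN=\HH^0(Y,C)$, a right $D[s]$-module, and let $F_k\cN=\HH^0(Y,F_kC)$. We grade $\Omega[\frac1g][s]g^s$ by giving $\varphi g^sdx$ the degree of $\varphi$ in $x$.

\begin{prop}\label{prop: family}
\leavevmode
\begin{enumerate}
\item The groups $F_k\cN$ form an exhaustive filtration of $\cN$, and $\gr^F\cN=G\otimes_\CC\CC[s]$, where $G=\bigoplus_{k\geq0}G_k$ is the module of Theorem \ref{thm: Hodge}(3).
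\item Restriction embeds $\cN$ in $\Omega[\frac1g][s]g^s$. Each $F_k\cN$ is a graded subspace, and $F_0\cN=\Omega[s]g^s$. In particular $G_0=\Omega$.
\item If $v\in\cN$ has degree $\delta$, then $\sum_i(vx_i)\partial_i=-(\delta+n+s\deg g)\,v$.
\end{enumerate}
\end{prop}

\begin{proof}
The first term of \eqref{eqn: differential} lowers the filtration. Hence $\gr^FC=\overline C\otimes_\CC\CC[s]$, where $\overline C=\gr^FC_\sigma$ does not depend on $\sigma$. By Theorem \ref{thm: Hodge}(1),(2), the hypercohomology of $\overline C$ is $G$, placed in degree $0$. Since $F_{-1}C=0$, induction on $k$ shows that $\HH^p(Y,F_kC)=0$ for $p\ne0$ and that
\[
0\longrightarrow F_{k-1}\cN\longrightarrow F_k\cN\longrightarrow G_k\otimes_\CC\CC[s]\longrightarrow0
\]
is exact. Passing to the direct limit gives (1). It also shows that $\cN$ is free over $\CC[s]$ and that $\cN/(s-\sigma)\cN=\HH^0(Y,C_\sigma)$.

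By Theorem \ref{thm: Hodge}(2), an element of the kernel of restriction is divisible by $s+\epsilon$ for infinitely many $\epsilon$. It is zero by freeness. The filtered complex $C$ is $\CC^*$-equivariant because $\frac{dg}g$ is invariant, so each $F_k\cN$ is graded. Finally $F_0C=\omega_Y[s]$ and $H^0(Y,\omega_Y)=\Omega$. This proves (2), and (3) is Euler's identity.
\end{proof}

Fix $\sigma\in\CC$ and put $\cN_\sigma=\cN/(s-\sigma)\cN$. This graded module has a filtration $F$ with $\gr^F\cN_\sigma=G$. It need not embed in $\Omega[\frac1g]g^\sigma$, and we will not need it to. Let $h$ be a form of degree $e\geq2$ which is transversal to $g$ with respect to $\rho$. Put
\[
h_i=\frac{\partial h}{\partial x_i},\qquad J=(h_1,\dots,h_n)\subset R,\qquad\theta_i=\partial_i+h_i\in D.
\]
The operators $\theta_i$ commute with each other.

\begin{prop}\label{prop: nonvanishing}
For every $\sigma\in\CC$ and every form $\varphi\notin J$,
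\[
\varphi g^\sigma dx\notin\sum_{i=1}^n\cN_\sigma\theta_i.
\]
\end{prop}

\begin{proof}
Say that an element of $F_k\cN_\sigma$ of degree $\delta$ has \emph{level} at most $\delta+ek$. Taking linear spans defines an exhaustive filtration of $\cN_\sigma$. Its graded module is $G$, regraded so that $x_i$ has level $1$ and $\xi_i$ has level $e-1$. Both numbers are positive and $G$ is finitely generated, so the filtration is bounded below. The symbol of $\theta_i$ is $\overline\theta_i=\xi_i+h_i$, which is homogeneous of level $e-1$.

We claim that the origin is the only common zero of the $\overline\theta_i$ on the support of $G$. Let $(x,\xi)$ be such a zero, so that $\xi=-dh(x)$. If $x=0$, then $\xi=0$ because $e\geq2$. Suppose $x\neq0$. By Theorem \ref{thm: Hodge}(4), the restriction of $h\circ\pi$ to a stratum of $(Y,B)$ has a critical point over $x$. The stratum is $\CC^*$-invariant, so Euler's identity gives $h(x)=0$. This contradicts transversality.

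Since $G$ is Cohen--Macaulay of dimension $n$, the claim shows that $\overline\theta_1,\dots,\overline\theta_n$ is a regular sequence on $G$.

Now suppose that $\varphi g^\sigma dx=\sum v_i\theta_i$. Choose the $v_i$ so that their maximal level $\ell$ is as small as possible, and let $\overline v_i$ be their symbols in level $\ell$. If $\ell+e-1>\deg\varphi$, then $\sum\overline v_i\overline\theta_i=0$. By regularity, $\overline v_i=\sum_j\overline w_{ij}\overline\theta_j$ for a skew-symmetric matrix $(\overline w_{ij})$ of level $\ell-e+1$. Lift it to a skew-symmetric matrix $(w_{ij})$ and replace $v_i$ by $v_i-\sum_jw_{ij}\theta_j$. As the $\theta_i$ commute, this preserves $\sum v_i\theta_i$ and lowers $\ell$, which is impossible.

Hence $\ell+e-1=\deg\varphi$, and $\varphi\,dx=\sum\overline v_i\overline\theta_i$ in $G$. The projection $G\to G_0=\Omega$ kills $G\xi_i$ and maps $Gh_i$ into $J\Omega$. So $\varphi\in J$, a contradiction.
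\end{proof}

\section{Proof of Theorem \ref{thm: transversal}}\label{sec: proof 1}

Transversality implies that $\{h=0\}\subset\PP^{n-1}$ is smooth. So $R/J$ is nonzero in every degree from $0$ to $n(e-2)$. Choose a form $\varphi\notin J$ of degree $k$, and put
\[
\sigma=-\frac{n+k}{d},\qquad\kappa=-a\sigma>0.
\]
By Proposition \ref{prop: nonvanishing}, there is a linear map $\tau\colon\cN_\sigma\to\CC$ with
\[
\tau(\varphi g^\sigma dx)=1,\qquad\tau(v\partial_i+vh_i)=0\quad\text{for all } v \text{ and } i.
\]
Suppose that $v$ has degree $k+ej$. Since $k+ej+n+\sigma\deg g=e(\kappa+j)$, Proposition \ref{prop: family}(3) gives $\sum_i(vx_i)\theta_i=-e(\kappa+j)v+e\,vh$. Therefore
\begin{equation}\label{eqn: gamma}
\tau(vh)=(\kappa+j)\,\tau(v)\qquad\text{if }\deg v=k+ej.
\end{equation}

Consider the right $D[s]$-modules
\[
\cM=\cN[\tfrac1h]\,h^{as}\ \subset\ \cA=\Omega[\tfrac1{gh}][s]\,g^sh^{as},
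\]
graded so that $g^sh^{as}dx$ has degree zero. Let $\widehat\cM\subset\widehat\cA$ be the spaces of formal sums of homogeneous elements with degrees bounded below. Both are stable under differential operators with coefficients in $\cO[s]$. The binomial expansion
\[
f^s=g^sh^{as}\Big(1+\frac{h'}{h^a}\Big)^s
\]
defines a map $\cO[\frac1f][s]f^sdx\to\widehat\cA$ that is linear over these operators. It sends $f^sdx$ into $\widehat\cM$, since $g^sdx\in\cN$.

Apply this map to the identity of Lemma \ref{lem: parts} and take the component of degree $k$. The term $\psi f^{s+1}dx$ starts in degree at least $d>k$, so it does not contribute. The terms $(Q_if^{s+1})dx$ lie in $\widehat\cM$. We obtain an integer $j\geq0$ and elements $v_i\in\cN$ of degree $k+1+ej$ such that
\[
b_{f,0}(s)\,\varphi g^sh^{as}dx=\sum_{i=1}^n(v_ih^{as-j})\partial_i.
\]
After multiplication by $h^{j+1-as}$ this becomes
\[
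b_{f,0}(s)\,\varphi h^{j+1}g^sdx=\sum_{i=1}^n\big((v_i\partial_i)h+(j-as)v_ih_i\big).
\]
By Proposition \ref{prop: family}(2), this is an identity in $\cN$. We may therefore set $s=\sigma$ and apply $\tau$. Using \eqref{eqn: gamma} on both sides, we get
\[
b_{f,0}(\sigma)\,\kappa(\kappa+1)\cdots(\kappa+j)=(\kappa+j)\sum_{i=1}^n\tau(v_i\partial_i+v_ih_i)=0.
\]
As $\kappa>0$, it follows that $b_{f,0}(\sigma)=0$.\qed

\section{Proof of Theorem \ref{thm: moving}}\label{sec: proof 2}

We now use the notation introduced before Theorem \ref{thm: moving}. In particular $h_0,h_1$ denote members of $V$. After multiplying $u$ by a unit, we may choose analytic coordinates $(u,y_1,\dots,y_{n-1})$ centered at $p$ with $h_1\circ\pi=u^m$. For $h\in V$ write
\[
h\circ\pi=u^mq_h(u,y),\qquad\overline q_h(y)=q_h(0,y).
\]
We need two lemmas. The first says that a node bounds the discrepancy.

\begin{lem}\label{lem: discrepancy}
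Condition \eqref{eqn: node} implies $\nu\leq\frac{n+1}2m$. The inequality is strict if $V\subset\fm_x^2$.
\end{lem}

\begin{proof}
Write $q=q_{h_0}$. By the implicit function theorem, after translating $y$ by a function of $u$, we may assume $\partial_{y_i}q(u,0)=0$ for all $i$ and $u$. For small $t\neq0$ put
\[
c(t)=q(t,0)+\frac tm\,\partial_uq(t,0),\qquad H_t=h_0-c(t)h_1\in R.
\]
Then $H_t\circ\pi=u^m(q-c(t))$ has a critical point at $(t,0)$. The map $\pi$ is \'etale there, so $H_t$ has a critical point at $\pi(t,0)$. Put $v_i=\partial_{y_i}\pi(t,0)\in\CC^n$. The chain rule gives
\[
t^m\,\partial_{y_i}\partial_{y_j}q(t,0)=v_i^{T}\,\mathrm{Hess}(H_t)(\pi(t,0))\,v_j.
\]
The determinant of the matrix on the left has order $m(n-1)$ in $t$, and the Hessian on the right is bounded. Let $w$ be the order in $t$ of $v_1\wedge\dots\wedge v_{n-1}$. The Cauchy--Binet formula yields
\[
2w\leq m(n-1).
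\]
The covectors $\det(\,\cdot\,,v_1,\dots,v_{n-1})$ and $dh_1(\pi(t,0))$ both kill all the $v_i$, so they are proportional. Their values on $\partial_u\pi(t,0)$ have orders $\nu-1$ and $m-1$ respectively. Hence
\[
w=\nu-m+\ord_t\,dh_1(\pi(t,0)).
\]
The last term is nonnegative, and it is positive if $h_1\in\fm_x^2$. The lemma follows.
\end{proof}

The second lemma is a form of integration over a vanishing cycle. Put $Q=w_1^2+\dots+w_{n-1}^2-1$.

\begin{lem}\label{lem: ball}
Let $0<\kappa<\frac{n+1}2$. There is a distribution $T$ on $\RR^{n-1}$, supported in the closed unit ball, with $\langle T,1\rangle\neq0$ and with the following property. If $A,A_1,\dots,A_{n-1}$ are holomorphic near this ball and
\[
AQ^{-\kappa}=\sum_i\partial_{w_i}(A_iQ^{-\kappa-j})
\]
for some integer $j\geq0$, then $\langle T,A\rangle=0$.
\end{lem}

\begin{proof}
Since $dQ\neq0$ on $\{Q=0\}$, the distributions $T_\sigma=(Q+i0)^\sigma-(Q-i0)^\sigma$ are entire in $\sigma$. They are supported in the unit ball and satisfy
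\[
QT_\sigma=T_{\sigma+1},\qquad\partial_{w_i}T_\sigma=\sigma(\partial_{w_i}Q)T_{\sigma-1}.
\]
Take $T=T_{-\kappa}$. The given identity implies $AT=\sum\partial_{w_i}(A_iT_{-\kappa-j})$, so $\langle T,A\rangle=0$. For $\operatorname{Re}\sigma>0$,
\[
\langle T_\sigma,1\rangle=2i\sin(\pi\sigma)\int_{|w|\leq1}(1-|w|^2)^\sigma dw=\frac{-2i\,\pi^{(n+1)/2}}{\Gamma(-\sigma)\,\Gamma\big(\sigma+\frac{n+1}2\big)}.
\]
The first and last expressions agree for all $\sigma$ by analytic continuation. They are nonzero at $\sigma=-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moving}]
Put $\alpha=\frac\nu N$ and $\kappa=a\alpha$. Then $\kappa\leq\frac\nu m$. If $g(x)=0$, then $\ord_Eg>0$ because $p$ is free, and this inequality is strict. So under either assumption, Lemma \ref{lem: discrepancy} gives $0<\kappa<\frac{n+1}2$.

Let $h\in V$ be close to $h_0$, and put $f=gh^a$. Suppose that $b_f(-\alpha)\neq0$. Lemma \ref{lem: parts} with $\varphi=1$ and $s=-\alpha$ gives
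\begin{equation}\label{eqn: exact}
f^{-\alpha}dx=\psi f^{1-\alpha}dx+d(f^{-\alpha}\eta),
\end{equation}
where $\psi\in R$ and $\eta$ is an algebraic $(n-1)$-form with poles only along $\{f=0\}$.

On a polydisc around $p$, independent of $h$, the pullback of $f^{-\alpha}$ is $u^{-\nu}q_h^{-\kappa}$ times a unit independent of $h$. Pull back \eqref{eqn: exact}, expand in powers of $u$, and take the residue along $u=0$. The left side has a logarithmic pole. The first term on the right has no pole, since $N>0$. The residue anticommutes with $d$. So on a fixed polydisc in $E$ we obtain
\begin{equation}\label{eqn: residue}
A(y)\,\overline q_h^{\,-\kappa}\,dy=d\big(\overline q_h^{\,-\kappa-j}\beta\big).
\end{equation}
Here $A$ is a unit independent of $h$, while the integer $j\geq0$ and the holomorphic $(n-2)$-form $\beta$ may depend on $h$.

By the Morse lemma with parameters, there are coordinates $z$ on a fixed neighbourhood of $p$ in $E$, holomorphic in $h$, with
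\[
\overline q_h=z_1^2+\dots+z_{n-1}^2-\varepsilon(h),\qquad A(y)\,dy=A_h(z)\,dz.
\]
We have $\varepsilon(h_0)=0$ and $A_{h_0}(0)\neq0$. The function $\varepsilon$ is not identically zero, because $\varepsilon(h_0-ch_1)=c$.

Assume $\varepsilon(h)\neq0$ and substitute $z=\sqrt{\varepsilon(h)}\,w$. For $h$ close enough to $h_0$, equation \eqref{eqn: residue} then holds on the complex ball $|w|<2$ and has the form considered in Lemma \ref{lem: ball}. Therefore
\[
\big\langle T,\,A_h(\sqrt{\varepsilon(h)}\,w)\big\rangle=0.
\]
As $h\to h_0$, the left side tends to $A_{h_0}(0)\langle T,1\rangle\neq0$. This is a contradiction once $h$ is close enough to $h_0$.

So $b_{gh^a}(-\alpha)=0$ for all $h$ in a nonempty Euclidean open subset of $V$. The set of such $h$ is constructible by Lemma \ref{lem: constructible}. Hence it contains a dense Zariski open subset.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: moving}]
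Take $g=1$ and $a=1$. For (1), let $\pi$ be the blow-up of the origin, so that $\nu=n$ and $N=d$. The free points of $E=\PP^{n-1}$ are those outside the base locus. The existence of a node forces $d\geq2$, so $V\subset\fm_0^2$.

For (2), $E$ is a divisor over the origin on the normalized blow-up of $(V)$. So the map from $E$ to its image $Z\subset\PP(V^*)$ is generically finite, and it is \'etale at a general point $p$. Such a point is free. Since $Z$ is not dual defective, a general hyperplane tangent to $Z$ at the image of $p$ cuts out a node there \cite[Chapter 1]{GKZ}. The corresponding member of $V$ satisfies \eqref{eqn: node}.
\end{proof}

\end{document}
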